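# A SHORT PROOF OF UNIFORM DECAY AND THE INVISCID LIMIT FOR THE COMPRESSIBLE NAVIER-STOKES-RIESZ SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świerczewska-Gwiazda, Xu and Zhang proved global existence, decay estimates uniform in the viscosity $\varepsilon$, and a global-in-time inviscid limit for the repulsive compressible Navier-Stokes-Riesz system in $\mathbb R^3$. We give a short, self-contained proof of their theorem. We approximate the flow by the Euler-Riesz system with the same diffusion $\varepsilon\Delta$ in both equations. This is a single complex equation whose dispersion relation does not depend on $\varepsilon$, and one normal form with a complex denominator removes its quadratic terms exactly. The proof also constructs the limiting Euler-Riesz solution, needs fewer assumptions on the data, and improves the $L^2$ decay rates.

## 1. Introduction and Main Results

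**1.1. Introduction.** A viscous barotropic fluid in $\mathbb R^3$ whose particles repel each other through a Riesz potential is governed by

$$\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)=0,\tag{1.1}$$

$$\partial_t(\rho^\varepsilon u^\varepsilon)+\operatorname{div}(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla P(\rho^\varepsilon)+\rho^\varepsilon\nabla\phi^\varepsilon=\varepsilon\mathcal Lu^\varepsilon,\tag{1.2}$$

$$(-\Delta)^s\phi^\varepsilon=\rho^\varepsilon-\bar\rho.\tag{1.3}$$

Here $0<s<1$, $0<\varepsilon\le1$, $P(\rho)=K\rho^\gamma$ with $\gamma>1$, and $\mathcal L=\mu\Delta+(\mu+\nu)\nabla\operatorname{div}$ with $\mu>0$, $2\mu+3\nu\ge0$. We prescribe

$$(\rho^\varepsilon,u^\varepsilon)|_{t=0}=(\rho_0,u_0),\qquad(\rho^\varepsilon,u^\varepsilon)\to(\bar\rho,0)\quad\text{as }|x|\to\infty,\tag{1.4}$$

and allow the data to depend on $\varepsilon$. We use the normalization of [16]: $\bar\rho=K\gamma=\mu=1$ and $\nu=0$. In general, scaling gives $\bar\rho=K\gamma=1$, and one replaces $\varepsilon$ by $(\mu+\nu/2)\varepsilon$ in (1.10) below.

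For the Coulomb force $s=1$ and fixed viscosity, small global solutions and their decay were studied by Li, Matsumura and Zhang [9] and by Wang [18]. Without viscosity, Guo [5] obtained small global irrotational solutions by Shatah's normal form method [14], and Guo and Pausader [6] treated the ion equation. Rousset and Sun [11] joined the two theories. They proved stability uniformly in $\varepsilon$ when the solenoidal part of the velocity is of order $\varepsilon$.

For $0<s<1$, global irrotational solutions of the Euler-Riesz system were constructed by Choi, Jung and Lee [3]. Building on [3, 11], Świerczewska-Gwiazda, Xu and Zhang [16] proved uniform stability, decay and the inviscid limit for (1.1)–(1.4). The purpose of this paper is to give a simpler proof of their theorem. No result of [3, 11, 16] is used.

Write $\Lambda=(-\Delta)^{1/2}$, $\langle t\rangle=1+|t|$, $\mathcal P^\perp=\nabla\Delta^{-1}\operatorname{div}$ and $\mathcal P=\mathrm{Id}-\mathcal P^\perp$. For a scalar $n$ and a vector field $v$, put
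$$[n,v]:=(n,\Lambda^{-s}n,v),$$
so that $[\rho^\varepsilon-1,u^\varepsilon]=(\rho^\varepsilon-1,\Lambda^s\phi^\varepsilon,u^\varepsilon)$. Fix integers
$$N_0\ge6,\qquad N\ge N_0+14,\qquad3\le k\le N_0-3.$$
Fix $p\in(6,\infty)$ if $s\le1/2$, and $p\in(8,\infty)$ if $s>1/2$. Set $p'=p/(p-1)$ and

$$\sigma:=\frac32\Big(1-\frac2p\Big),\qquad\beta:=\begin{cases}\frac32\big(1-\frac2p\big),&0<s\le1/2,\\[1mm]\frac43\big(1-\frac2p\big),&1/2<s<1.\end{cases}\tag{1.5}$$

Then $1<\beta\le\sigma<3/2$. Finally, let $\mathcal Y:=W^{N_0+2\sigma,p'}$.

**Theorem 1.1.** *There is $\delta_0>0$ such that the following holds whenever $0<\delta\le\delta_0$, $0<\varepsilon\le1$ and*

$$\|[\rho_0-1,\mathcal P^\perp u_0]\|_{H^N\cap\mathcal Y}\le\delta,\tag{1.6}$$

$$\|\mathcal Pu_0\|_{H^k}\le\delta\varepsilon.\tag{1.7}$$

*(i) The problem (1.1)–(1.4) has a unique global solution with $[\rho^\varepsilon-1,u^\varepsilon]\in C([0,\infty);H^k)$.*

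*(ii) Suppose also that, for some $0<\vartheta\le1/2$,*
$$\|\mathcal Pu_0\|_{\dot H^{-\vartheta}}\le C_0\varepsilon.\tag{1.8}$$
*Then, with $d_\varepsilon(t):=\min\{\varepsilon,\langle t\rangle^{-\vartheta/2}\}$,*
$$\begin{aligned}\|[\rho^\varepsilon-1,u^\varepsilon](t)\|_{W^{k-2,\infty}}&\le C\big(d_\varepsilon(t)+\langle t\rangle^{-\beta}\big),\\ \|\rho^\varepsilon(t)-1\|_{H^k}&\le C\big(d_\varepsilon(t)+\langle\varepsilon t\rangle^{-\frac{1+s}2}\big),\\ \|(\Lambda^s\phi^\varepsilon,u^\varepsilon)(t)\|_{H^k}&\le C\big(d_\varepsilon(t)+\langle\varepsilon t\rangle^{-\frac12}\big).\end{aligned}$$

*(iii) The Euler-Riesz system, that is, (1.1)–(1.3) with $\varepsilon=0$, has a unique global smooth solution $(\widetilde\rho,\widetilde u)$ with data $(\rho_0,\mathcal P^\perp u_0)$, and*
$$\sup_{t\ge0}\|[\rho^\varepsilon-\widetilde\rho,u^\varepsilon-\widetilde u](t)\|_{W^{k-\sigma,p}}\le C\varepsilon^{\frac\beta{1+\beta}}.$$

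*The constant $C$ is independent of $t$ and $\varepsilon$. In (ii) it may depend on $\vartheta$ and $C_0$.*

**Remark 1.2.** Theorem 1.1 contains the main theorem of [16], namely Theorem 1.1 there, whose precise form is Theorems 1.9 and 1.11 with $N_1=k$. Indeed, $\beta/(1+\beta)$ equals $\frac{3(p-2)}{5p-6}$ for $s\le1/2$ and $\frac{4(p-2)}{7p-8}$ for $s>1/2$. The $H^k$ bounds in [16] are $d_\varepsilon(t)+\langle\varepsilon^\Upsilon t\rangle^{-(s+\vartheta)/2}$ and $\langle\varepsilon^\Upsilon t\rangle^{-\vartheta/2}$ with exponents $\Upsilon\ge1$, and both follow from (ii). We need neither the upper bounds $p<12$, $p<16$ nor the $L^1$ assumption of [16].

As in [11, 16], we write the solution as an irrotational approximation plus a correction of size $\varepsilon$. The simplification comes from a different approximation. Let $h(\rho)=(\rho^{\gamma-1}-1)/(\gamma-1)$ and

$$\mathcal E(\rho,u):=\Big(\partial_t\rho+\operatorname{div}(\rho u),\ \ \partial_tu+u\cdot\nabla u+\nabla h(\rho)+\nabla\Lambda^{-2s}(\rho-1)\Big).\tag{1.9}$$

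Then (1.1)–(1.3) reads $\mathcal E(\rho^\varepsilon,u^\varepsilon)=(0,\varepsilon\mathcal Lu^\varepsilon/\rho^\varepsilon)$. We solve instead

$$\mathcal E(\rho_*,w)=\varepsilon\Delta(\rho_*,w),\qquad\operatorname{curl}w=0,\qquad(\rho_*,w)|_{t=0}=(\rho_0,\mathcal P^\perp u_0).\tag{1.10}$$

**Theorem 1.3.** *Assume (1.6) with $\delta$ small. For every $\varepsilon\in(0,1]$, the system (1.10) has a global solution, and $U:=[\rho_*-1,w]\in C([0,\infty);H^N)$ satisfies*

$$\|U(t)\|_{H^N}\lesssim\delta,\tag{1.11}$$

$$\|U(t)\|_{W^{N_0-1,p}}+\|U(t)\|_{W^{N_0-1,\infty}}\lesssim\delta\langle t\rangle^{-\beta},\tag{1.12}$$

$$\|\Lambda^aU(t)\|_{H^{N_0}}\lesssim\delta\langle\varepsilon t\rangle^{-\frac{1+a}2},\qquad0\le a\le1.\tag{1.13}$$

The linear flow of (1.10) is the inviscid flow composed with the heat semigroup. So there is no Green matrix, no $\varepsilon$-dependent dispersion relation, and no splitting of frequencies at $\varepsilon|\xi|^2\simeq1$.

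In the normal form we divide by the full complex phase, diffusion included. This leaves no quadratic viscous remainder, which is the term responsible for the upper bound on $p$ and the $L^1$ assumption in [16]. We also take as unknown the solution divided by the dispersion relation. The normal form is then not singular at low frequencies, and it can be estimated by Hölder's and Bernstein's inequalities.

To return to (1.1)–(1.3), we replace $w$ by $w-\varepsilon\nabla\log\rho_*$. This moves the diffusion from the continuity equation to the momentum equation and leaves an error small enough for the energy method.

**Theorem 1.4.** *Assume (1.6) and (1.7) with $\delta$ small. Then (1.1)–(1.4) has a unique global solution as in Theorem 1.1(i), and*
$$\|[\rho^\varepsilon-\rho_*,u^\varepsilon-w](t)\|_{H^k}\lesssim\delta\varepsilon.$$
*If (1.8) also holds, the same norm is $\lesssim\langle t\rangle^{-\vartheta/2}$.*

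Parts (i) and (ii) of Theorem 1.1 follow by adding the bounds of Theorems 1.3 and 1.4. For the density, use $\rho_*-1=\Lambda^s\big(\Lambda^{-s}(\rho_*-1)\big)$ and take $a=s$ in (1.13).

**Remark 1.5.** The individual tools have earlier sources.

- The decomposition into an approximation and a correction is due to [11].
- The dispersive rates, and the use of the monotonicity of $\omega(r)/r$ to bound the phase from below, appear in [3, 16], following [6].
- Systems with artificial viscosity were used by Hoff and Zumbrun [8] to describe compressible flow for large times. Shifting the velocity by $\nabla\log\rho$ is familiar from the work of Bresch, Desjardins and Haspot; see [2].
- Dividing by the full combination of eigenvalues is Poincaré's classical procedure; see [4] for a dissipative example.
- In Section 3 we use the cross term of [10], negative Sobolev norms as in [7, 11, 16, 18], and Fourier splitting [12].
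- The symmetrization in Lemma 2.2 is standard for modulated energies; see [13].
- The last step of Section 4 is that of [16].

Section 2 proves Theorem 1.3 and contains the energy inequality used throughout. Section 3 proves Theorem 1.4, and Section 4 proves Theorem 1.1(iii). Appendix A treats the phase functions. Appendix B lists the standard facts that we use.

*Notations.* Implicit constants are independent of $t$, $\varepsilon$ and $\delta$. We write $\|\cdot\|_r$ for the $L^r$ norm. For $1<r<\infty$, $W^{a,r}$ is the Bessel potential space. A *symbol of order zero* satisfies $|\partial^\alpha a(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. By Mikhlin's theorem it is a bounded multiplier on these spaces.

For $\lambda\in2^{\mathbb Z}$, $P_\lambda$ is a smooth Littlewood-Paley projection to $\{\lambda/2\le|\xi|\le2\lambda\}$. We fix a radial $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$. Energy identities are computed for smooth functions, and Friedrichs mollifiers extend them to the solutions considered.

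## 2. Viscous Approximation of the Compressible Euler-Riesz System

Put $\varrho=\rho_*-1$ and
$$q(r)=(1+r^{-2s})^{1/2},\qquad\omega(r)=rq(r).$$
The same letters denote the radial symbols and the operators $q(\Lambda)$, $\omega(\Lambda)$. Define

$$Z:=q\varrho+\mathrm i\Lambda^{-1}\operatorname{div}w,\qquad Y:=\omega^{-1}Z.$$

Since $w$ is curl-free, $\varrho=q^{-1}\operatorname{Re}Z$ and $w=-\Lambda^{-1}\nabla\operatorname{Im}Z$, and (1.10) is equivalent to

$$\partial_tY=(\mathrm i\omega+\varepsilon\Delta)Y+F,\qquad F:=-\Lambda^{-1}\operatorname{div}(\varrho w)+\mathrm iq^{-1}\Big(\tfrac12|w|^2+h(1+\varrho)-\varrho\Big).\tag{2.1}$$

The symbols $1/q$, $|\xi|^{-s}/q$ and $\omega/(1+|\xi|^2)^{1/2}$ have order zero, and $q\varrho=q^{-1}\varrho+\Lambda^{-s}q^{-1}(\Lambda^{-s}\varrho)$. Hence, for $1<r<\infty$,

$$\|U\|_{W^{a,r}}\simeq\|Z\|_{W^{a,r}}\lesssim\|Y\|_{W^{a+1,r}},\qquad\|Y\|_{H^{N+1}}\simeq\|Y\|_2+\|U\|_{\dot H^N}.\tag{2.2}$$

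By (B.3), $\mathcal Y\subset\dot H^{-\sigma}$, and $\sigma>1-s$. So (1.6) gives

$$\|Z(0)\|_{\mathcal Y}+\|Y(0)\|_{H^{N+1}}\lesssim\delta.\tag{2.3}$$

### 2.1. Linear Decay

Let $S(t)=e^{\varepsilon t\Delta}e^{\mathrm it\omega}$.

**Proposition 2.1.** *For $t\ge0$ and $0\le a\le1$,*

$$\|\omega^{-1}S(t)f\|_{W^{N_0+1/2,p}}\lesssim\langle t\rangle^{-\beta}\|f\|_{\mathcal Y},\tag{2.4}$$

$$\|\Lambda^aS(t)f\|_{H^{N_0}}\lesssim\langle\varepsilon t\rangle^{-\frac{1+a}2}\|f\|_{\mathcal Y}.\tag{2.5}$$

*Proof.* Let $\beta_0=3/2$ if $s\le1/2$, and $\beta_0=4/3$ otherwise. We claim that

$$K_\lambda(t,x):=\int_{\mathbb R^3}e^{\mathrm it\omega(\xi)+\mathrm ix\cdot\xi}\chi(\xi/\lambda)\,d\xi\quad\text{satisfies}\quad|K_\lambda|\lesssim\langle t\rangle^{-\beta_0}(\lambda\langle\lambda\rangle)^{3/2}.\tag{2.6}$$

For $t\le1$ this follows from $|K_\lambda|\lesssim\lambda^3$. Let $t\ge1$, and write $\xi=\lambda re$ with $|e|=1$.

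Suppose $|x|\le(1-s)t/2$. By Lemma A.1(a), the phase $t\omega(\lambda r)+\lambda r\,x\cdot e$ has $r$-derivative $\gtrsim t\omega(\lambda)\ge t\lambda$, and its higher derivatives are $O(t\omega(\lambda))$. Two integrations by parts give
$$|K_\lambda|\lesssim\lambda^3\min\{1,(t\lambda)^{-2}\}\le\lambda^{3/2}t^{-3/2}.$$

Suppose $|x|\ge(1-s)t/2$. Integrating over $e$ gives
$$K_\lambda=\frac{4\pi\lambda^2}{|x|}\int_{1/4}^4e^{\mathrm it\omega(\lambda r)}\sin(\lambda r|x|)\,\chi(r)\,r\,dr.$$
We apply van der Corput's lemma to the phases $t\omega(\lambda r)\pm\lambda r|x|$. If $s\le1/2$, their second derivatives have size $\gtrsim t\lambda\langle\lambda\rangle^{-2}$ by Lemma A.1(b). Thus $|K_\lambda|\lesssim t^{-3/2}\lambda^{3/2}\langle\lambda\rangle$.

If $s>1/2$, the same bound holds for the part of the integral where $\lambda r$ lies outside a fixed small interval around the zero of $\omega''$. The remaining part is nonempty only when $\lambda\simeq1$. There $|\omega'''|\gtrsim1$, so it contributes $O(t^{-1-1/3})$. This proves (2.6).

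Interpolating with the $L^2$ bound, and using that $e^{\varepsilon t\Delta}$ is a contraction on $L^p$, we get
$$\|S(t)P_\lambda f\|_p\lesssim\langle t\rangle^{-\beta}(\lambda\langle\lambda\rangle)^\sigma\|P_\lambda f\|_{p'}\lesssim\langle t\rangle^{-\beta}\lambda^\sigma\langle\lambda\rangle^{-N_0-\sigma}\|f\|_{\mathcal Y}.$$
Multiply by $\langle\lambda\rangle^{N_0+1/2}/\omega(\lambda)$. The factor depending on $\lambda$ becomes $O(\lambda^{\sigma-1+s})$ for $\lambda\le1$ and $O(\lambda^{-1/2})$ for $\lambda\ge1$. Summing gives (2.4).

Finally, (2.5) follows from $L^{p'}\subset\dot H^{-\sigma}$, $\sigma>1$, and
$$|\xi|^{a+\sigma}\langle\xi\rangle^{-2\sigma}e^{-\varepsilon t|\xi|^2}\lesssim\langle\varepsilon t\rangle^{-(a+\sigma)/2}.\qquad\square$$

### 2.2. Global Existence Results

For a solution of (2.1) on $[0,T]$, let
$$X=X(T):=\sup_{0\le t\le T}\Big(\|Y(t)\|_{H^{N+1}}+\langle t\rangle^\beta\|Y(t)\|_{W^{N_0+1/2,p}}\Big).$$
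We make the a priori assumption
$$X\le\sqrt\delta.\tag{2.7}$$
Since $3/p<1/2$, the estimates (2.2) and (B.1) give

$$\|U\|_{W^{N_0-1,p}\cap W^{N_0-1,\infty}}\lesssim X\langle t\rangle^{-\beta},\qquad\|F\|_{H^N}\lesssim\|U\|_\infty\|U\|_{H^N}\lesssim X^2\langle t\rangle^{-\beta}.\tag{2.8}$$

#### 2.2.1. $H^N$ Estimates

We state the energy inequality for a difference of two states, so that it also serves in Sections 3 and 4. For a positive function $\rho$, define
$$\big((n,v),(f,g)\big)_\rho:=\int\big(h'(\rho)\,nf+\Lambda^{-s}n\,\Lambda^{-s}f+\rho\,v\cdot g\big)\,dx,$$
and let $|\cdot|_\rho$ be the associated norm. If $\rho$ and $1/\rho$ are bounded, then $|(n,v)|_\rho\simeq\|[n,v]\|_2$.

**Lemma 2.2.** *Let $\rho$, $1/\rho$ and the vector field $b$ be bounded, and suppose that*
$$\partial_tn+\operatorname{div}(\rho v+nb)=f,\qquad\partial_tv+b\cdot\nabla v+h'(\rho)\nabla n+\nabla\Lambda^{-2s}n=g.$$
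*Then, with $C$ depending on these bounds,*
$$\frac12\frac d{dt}|(n,v)|_\rho^2\le\big((n,v),(f,g)\big)_\rho+C\big(\|(\partial_t\rho,\nabla\rho)\|_\infty+\|b\|_{W^{1,\infty}}\big)|(n,v)|_\rho^2.$$

*Proof.* The two terms coupling $\rho v$ to $\Lambda^{-2s}n$ cancel. Integrating by parts, we find that $\frac12\frac d{dt}|(n,v)|_\rho^2-((n,v),(f,g))_\rho$ equals
$$\begin{aligned}&\frac12\int\big(\partial_t\rho+\operatorname{div}(\rho b)\big)|v|^2+\frac12\int\big(\partial_th'(\rho)+b\cdot\nabla h'(\rho)-h'(\rho)\operatorname{div}b\big)n^2\\&\qquad+\int n\rho\,v\cdot\nabla h'(\rho)+\int n\,b\cdot\nabla\Lambda^{-2s}n.\end{aligned}$$
Only the last integral needs comment. If $s\ge1/2$, use $|\xi|^{1-2s}\le1+|\xi|^{-s}$. If $s<1/2$, then $\nabla\Lambda^{-2s}$ is a principal value convolution with an odd kernel $\mathcal K$ satisfying $|\mathcal K(z)|\lesssim|z|^{2s-4}$. The integral therefore equals
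$$\frac12\iint\mathcal K(x-y)\cdot\big(b(x)-b(y)\big)\,n(x)n(y)\,dx\,dy.$$
This is $O(\|b\|_{W^{1,\infty}}\|n\|_2^2)$, because $|z|^{2s-4}\min\{|z|,1\}$ is integrable on $\mathbb R^3$. $\square$

Now take any two states $(\rho,u)$ and $(\rho_1,u_1)$, and set
$$n=\rho-\rho_1,\quad v=u-u_1,\quad V=[n,v],\quad(f,g)=\mathcal E(\rho,u)-\mathcal E(\rho_1,u_1).$$
Then

$$\partial_tn+\operatorname{div}v=f-\operatorname{div}J,\qquad\partial_tv+\nabla n+\nabla\Lambda^{-2s}n=g-I,\tag{2.9}$$

where
$$\begin{aligned}J&=(\rho_1-1)v+nu_1+nv,\\ I&=u\cdot\nabla v+v\cdot\nabla u_1+(h'(\rho)-1)\nabla n+(h'(\rho)-h'(\rho_1))\nabla\rho_1.\end{aligned}$$
The linear spatial terms in (2.9) cancel in the energy identity. So, for every $\theta\ge0$,

$$\frac12\frac d{dt}\|V\|_{\dot H^{-\theta}}^2=\big(V,[f-\operatorname{div}J,\,g-I]\big)_{\dot H^{-\theta}}.\tag{2.10}$$

For the highest derivatives we use $E_m:=\sum_{|\alpha|=m}|\partial^\alpha(n,v)|_\rho^2$.

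**Proposition 2.3.** *Let $m\ge3$ and $A:=\|(\rho_1-1,u_1)\|_{W^{m+1,\infty}}$. If $A+\|V\|_{H^m}$ is small, then $E_m\simeq\|V\|_{\dot H^m}^2$ and*
$$\begin{aligned}\frac12\frac d{dt}E_m\le{}&\sum_{|\alpha|=m}\big(\partial^\alpha(n,v),\partial^\alpha(f,g)\big)_\rho+CA\|V\|_{H^m}^2\\&+C\big(\|\partial_t\rho\|_\infty+\|V\|_{W^{1,\infty}}\big)\|\nabla V\|_{H^{m-1}}^2.\end{aligned}$$

*Proof.* The pair $\partial^\alpha(n,v)$ solves the system of Lemma 2.2 with $b=u$ and right-hand side $(\partial^\alpha f-\operatorname{div}R_\alpha,\ \partial^\alpha g-R_\alpha')$, where
$$\begin{aligned}R_\alpha&=\partial^\alpha(\rho_1v+nu_1+nv)-\rho\,\partial^\alpha v-u\,\partial^\alpha n,\\ R'_\alpha&=\partial^\alpha\big(u\cdot\nabla v+v\cdot\nabla u_1+\nabla h(\rho)-\nabla h(\rho_1)\big)-u\cdot\nabla\partial^\alpha v-h'(\rho)\nabla\partial^\alpha n.\end{aligned}$$
Expand by the Leibniz and chain rules, using $\rho=\rho_1+n$, $u=u_1+v$ and $h^{(j)}(\rho)-h^{(j)}(\rho_1)=O(|n|)$. Each term of $R_\alpha$, $\nabla R_\alpha$ and $R'_\alpha$ is a bounded function times a product of one of two kinds:

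- At least two derivatives of $(n,v)$, each of positive order, with total order at most $m+1$.
- At least one derivative of $(\rho_1,u_1)$ of order between $1$ and $m+1$, times one or more factors $\partial^{\alpha_i}(n,v)$ with $\sum|\alpha_i|\le m$.

Apply (B.1) to $\nabla V$ for the first kind and to $V$ for the second. This gives
$$\|[\operatorname{div}R_\alpha,R'_\alpha]\|_2\lesssim\|R_\alpha\|_{H^1}+\|R'_\alpha\|_2\lesssim\|\nabla V\|_\infty\|\nabla V\|_{H^{m-1}}+A\|V\|_{H^m}.$$
Lemma 2.2 finishes the proof. $\square$

**Corollary 2.4.** *Under (2.7), $\|Y(t)\|_{H^{N+1}}\lesssim\delta+X^{3/2}$ on $[0,T]$.*

*Proof.* Duhamel's formula, (2.3) and (2.8) give $\|Y\|_2\lesssim\delta+X^2$. Next, apply Proposition 2.3 with $m=N$ to the states $(\rho_*,w)$ and $(1,0)$. Then $A=0$ and $(f,g)=\varepsilon\Delta(\varrho,w)$. For a positive weight $a$ we have $\int a\psi\Delta\psi\le\frac12\int\psi^2\Delta a$, and also $\|\partial_t\rho_*\|_\infty\lesssim\|U\|_{W^{2,\infty}}$. Hence
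$$\frac d{dt}E_N\lesssim\|U\|_{W^{2,\infty}}\|U\|_{H^N}^2\lesssim X^3\langle t\rangle^{-\beta}.$$
Integrate in time and use (2.2). $\square$

#### 2.2.2. $W^{k,p}$ Estimates

Write $f_+=f$ and $f_-=\bar f$. Let $T_{\mathfrak m}$ be the bilinear multiplier with symbol $\mathfrak m(\xi_1,\xi_2)$, normalized by $T_1(f,g)=fg$, and put $\xi_0=-\xi_1-\xi_2$. Both $\varrho$ and $w$ are obtained from $\omega Y_\pm$ by multipliers of order zero. Therefore (2.1) gives

$$\omega F=\sum_{\iota\in\{+,-\}^2}T_{\mathfrak m_\iota}(Y_{\iota_1},Y_{\iota_2})+\mathrm i\Lambda h_3(\varrho),$$

where $h_3(\varrho)=h(1+\varrho)-\varrho-\frac{\gamma-2}2\varrho^2=O(\varrho^3)$. Each $\mathfrak m_\iota$ is a finite sum of products $\prod_{j=0}^2\omega(\xi_j)a_j(\xi_j)$ with $a_j$ of order zero.

Define the complex phase and the normal form by

$$\Psi_\iota:=\mathrm i\big(\iota_1\omega(\xi_1)+\iota_2\omega(\xi_2)-\omega(\xi_0)\big)+2\varepsilon\,\xi_1\cdot\xi_2,\qquad B(f,g):=\sum_\iota T_{\mathfrak m_\iota/\Psi_\iota}(f_{\iota_1},g_{\iota_2}).\tag{2.11}$$

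The linear symbol for $Y_\pm$ is $\pm\mathrm i\omega-\varepsilon|\xi|^2$. Thus $\Psi_\iota$ is the sum of the linear symbols of the two inputs minus that of the output. Consequently $\widetilde Z:=Z-B(Y,Y)$ satisfies exactly

$$(\partial_t-\mathrm i\omega-\varepsilon\Delta)\widetilde Z=\mathcal C,\qquad\mathcal C:=\mathrm i\Lambda h_3(\varrho)-B(F,Y)-B(Y,F).\tag{2.12}$$

**Lemma 2.5.** *Uniformly in $\varepsilon$,*

$$\|B(f,g)\|_{W^{N_0+3,p'}}\lesssim\|f\|_{H^N}\|g\|_{H^N},\qquad\|B(f,f)\|_{H^{N_0+1}}\lesssim\|f\|_{W^{N_0,p}}\|f\|_{H^N}.\tag{2.13}$$

*Proof.* Let $f_j$ have Fourier support in $\{\lambda_j/2\le|\xi|\le2\lambda_j\}$ for $j=0,1,2$. Put $\underline\lambda=\min\lambda_j$ and $\overline\lambda=\max\lambda_j$. The integral $\int f_0B(f_1,f_2)\,dx$ vanishes unless the two largest $\lambda_j$ are comparable. It does not change if we replace the symbols by
$$M_\iota:=\frac{\mathfrak m_\iota}{\Psi_\iota}\prod_{j=0}^2\chi(\xi_j/\lambda_j).$$

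Use the rescaled coordinates $(y,z)\in\mathbb R^6$ of Lemma A.2, in which $M_\iota$ has bounded support. The derivatives of the numerator are $O(\omega(\underline\lambda)\omega(\overline\lambda)^2)$. By Lemma A.2, the derivatives of $1/\Psi_\iota$ of order at most four are
$$O\Big(\omega(\underline\lambda)^{-1}\langle\underline\lambda\rangle^2\big(\langle\underline\lambda\rangle^2\langle\overline\lambda\rangle\big)^4\Big).$$
Hence $\|M_\iota\|_{H^4_{y,z}}\lesssim\langle\underline\lambda\rangle^{10}\langle\overline\lambda\rangle^6$.

Since $4>6/2$, the inverse Fourier transform of $M_\iota$ satisfies the same bound in $L^1(\mathbb R^6)$. This $L^1$ norm is invariant under linear changes of the frequency variables. The trilinear form is therefore an average of integrals of products of translates of the $f_j$, against a kernel with this $L^1$ bound.

Let $(p_0,p_1,p_2)$ be a permutation of $(2,2,p)$, so that $\sum1/p_j=1+1/p$. Apply Hölder's inequality, and then Bernstein's inequality to the factor of lowest frequency. We obtain

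$$\Big|\int f_0B(f_1,f_2)\,dx\Big|\lesssim\underline\lambda^{3/p}\langle\underline\lambda\rangle^{10}\langle\overline\lambda\rangle^6\prod_{j=0}^2\|f_j\|_{p_j}.\tag{2.14}$$

It remains to sum over the frequencies and use duality. Each pair $\underline\lambda\le\overline\lambda$ arises from $O(1)$ triples. One input has frequency $\simeq\overline\lambda$, and the other has frequency at least $\underline\lambda$. For the first estimate take $p_0=p$. For the second, put the input of lower frequency in $L^p$. The two resulting sums are
$$\sum_{\underline\lambda\le\overline\lambda}\underline\lambda^{3/p}\langle\underline\lambda\rangle^{10-N}\langle\overline\lambda\rangle^{N_0+9-N}\quad\text{and}\quad\sum_{\underline\lambda\le\overline\lambda}\underline\lambda^{3/p}\langle\underline\lambda\rangle^{10-N_0}\langle\overline\lambda\rangle^{N_0+7-N}.$$
Both converge, since $N_0\ge6$ and $N\ge N_0+14$. $\square$

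**Proposition 2.6.** *Under (2.7), for $t\in[0,T]$ and $0\le a\le1$,*
$$\langle t\rangle^\beta\|Y(t)\|_{W^{N_0+1/2,p}}+\langle\varepsilon t\rangle^{\frac{1+a}2}\|\Lambda^aZ(t)\|_{H^{N_0}}\lesssim\delta+X^2.$$

*Proof.* The Leibniz rule, Sobolev's inequality and (B.1) give
$$\|h_3(\varrho)\|_{W^{N_0+4,p'}}\lesssim\|\varrho\|_{H^N}\|h_3(\varrho)/\varrho\|_{H^N}\lesssim\|\varrho\|_\infty\|\varrho\|_{H^N}^2.$$
Since $2\sigma<3$, this estimate, (2.3), (2.8) and Lemma 2.5 yield
$$\|\widetilde Z(0)\|_{\mathcal Y}\lesssim\delta,\qquad\|\mathcal C(t)\|_{\mathcal Y}\lesssim X^3\langle t\rangle^{-\beta},\qquad\|B(Y,Y)(t)\|_{H^{N_0+1}}\lesssim X^2\langle t\rangle^{-\beta}.$$
By (2.12),
$$Z(t)=B(Y,Y)(t)+S(t)\widetilde Z(0)+\int_0^tS(t-\tau)\,\mathcal C(\tau)\,d\tau.$$
Proposition 2.1 and (B.5) bound the last two terms in both norms. For the first term, the bound in $H^{N_0+1}$ suffices. Indeed, $\dot H^\sigma\subset L^p$ and $|\xi|^\sigma/\omega(\xi)\lesssim\langle\xi\rangle^{1/2}$, so $\|\omega^{-1}f\|_{W^{N_0+1/2,p}}\lesssim\|f\|_{H^{N_0+1}}$. $\square$

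#### 2.2.3. Proof of Theorem 1.3

The map $Y\mapsto F$ is Lipschitz from a small ball of $H^{N+1}$ to $H^N$, and $\|S(t)\|_{H^N\to H^{N+1}}\lesssim1+(\varepsilon t)^{-1/2}$. The contraction principle gives a local solution $Y\in C([0,T];H^{N+1})$ of (2.1). It is smooth for $t>0$, and it continues as long as its norm stays small.

The function $X(T)$ is continuous, and $X(0)\lesssim\delta$. Under (2.7), Corollary 2.4 and Proposition 2.6 give $X\lesssim\delta+X^{3/2}$, hence $X\lesssim\delta$. For small $\delta$ this improves (2.7). So the solution is global and $X\lesssim\delta$ for all $T$. Now (1.11)–(1.13) follow from (2.2), (2.8) and Proposition 2.6. $\square$

## 3. Correction System

Let $(\rho_*,w)$ be given by Theorem 1.3, and set
$$\ell:=\log\rho_*,\qquad u_*:=w-\varepsilon\nabla\ell.$$
The first equation of (1.10) becomes $\partial_t\rho_*+\operatorname{div}(\rho_*u_*)=0$, that is, $\partial_t\ell=-\operatorname{div}u_*-u_*\cdot\nabla\ell$. Since $u_*$ and $w$ are curl-free,
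$$\begin{aligned}\partial_tu_*&=\partial_tw+\varepsilon\Delta u_*+\varepsilon\nabla(u_*\cdot\nabla\ell),\\ u_*\cdot\nabla u_*&=w\cdot\nabla w-\varepsilon\nabla(u_*\cdot\nabla\ell)-\tfrac12\varepsilon^2\nabla|\nabla\ell|^2.\end{aligned}$$
Add these identities and use $\mathcal Lu_*=2\Delta u_*$. This gives

$$\mathcal E(\rho_*,u_*)=\Big(0,\ \frac\varepsilon{\rho_*}\mathcal Lu_*+\varepsilon Q+\varepsilon^2\nabla\Delta\varrho\Big),\tag{3.1}$$

where
$$Q:=\Big(1-\frac1{\rho_*}\Big)\mathcal Lu_*+\varepsilon\nabla\Big(\Delta(\ell-\varrho)-\frac12|\nabla\ell|^2\Big).$$
The term $Q$ is at least quadratic in $U$ and contains at most three derivatives. By (B.1), $\|Q\|_{H^k}\lesssim\|U\|_\infty\|U\|_{H^{k+3}}$. Since $k+3\le N_0$, Theorem 1.3 gives

$$\begin{gathered}\|(\varrho,u_*)\|_{W^{k+1,\infty}}\lesssim\delta\langle t\rangle^{-\beta},\qquad\|\nabla\varrho\|_{H^{k+1}}\lesssim\delta\langle\varepsilon t\rangle^{-1},\\ \|Q\|_{H^k}\lesssim\delta^2\langle t\rangle^{-\beta}\langle\varepsilon t\rangle^{-1/2}.\end{gathered}\tag{3.2}$$

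Let $(\rho,u)=(\rho^\varepsilon,u^\varepsilon)$ be the local solution given by Lemma B.1. We use the notation of (2.9) with $(\rho_1,u_1)=(\rho_*,u_*)$. By (3.1), $f=0$ and

$$g=\varepsilon\mathcal Lv+\varepsilon G-\varepsilon Q-\varepsilon^2\nabla\Delta\varrho,\qquad G:=\Big(\frac1\rho-1\Big)\mathcal Lv+\Big(\frac1\rho-\frac1{\rho_*}\Big)\mathcal Lu_*.\tag{3.3}$$

Initially $n=0$ and $v=\mathcal Pu_0+\varepsilon\nabla\log\rho_0$. Hence $\|V(0)\|_{H^k}\lesssim\delta\varepsilon$. Under (1.8) we also have $\|V(0)\|_{\dot H^{-\vartheta}}\lesssim\varepsilon$.

Define the dissipation
$$\mathcal D:=\|\nabla V\|_{H^{k-1}}^2+\|\nabla v\|_{H^k}^2,$$
and make the a priori assumption

$$\|V(t)\|_{H^k}\le\sqrt\delta\,\varepsilon\quad\text{on }[0,T].\tag{3.4}$$

Each term of $G$, $I$ and $\operatorname{div}J$ is a product of one of $n,v,\nabla n,\nabla v,\nabla^2v$ with a function that is $O(\sqrt\delta)$ in $H^{k-1}$. By (B.2) and the algebra property of $H^{k-1}$,

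$$\|(G,I,\operatorname{div}J)\|_{H^{k-1}}\lesssim\sqrt{\delta\mathcal D}.\tag{3.5}$$

The next estimate covers both the $L^2$ norm and the negative Sobolev norms. We use the convention $3/0=\infty$.

**Proposition 3.1.** *Assume (3.4), and let $0\le\theta\le1/2$. Then*
$$\begin{aligned}\frac d{dt}\|V\|_{\dot H^{-\theta}}^2+\varepsilon\|\nabla v\|_{\dot H^{-\theta}}^2\lesssim{}&\delta^2\varepsilon^3\langle\varepsilon t\rangle^{-2}\\&+\|V\|_{\dot H^{-\theta}}\Big\{\mathcal D+\|U\|_{W^{3,3/\theta}}\big(\|V\|_{H^k}+\delta\varepsilon\langle\varepsilon t\rangle^{-1/2}\big)\Big\}.\end{aligned}$$

*Proof.* We use (2.10) and (3.3). The two linear terms of $g$ contribute at most
$$-\varepsilon\|\nabla v\|_{\dot H^{-\theta}}^2+C\varepsilon^2\|\Delta\varrho\|_{\dot H^{-\theta}}\|\nabla v\|_{\dot H^{-\theta}}\le-\frac\varepsilon2\|\nabla v\|_{\dot H^{-\theta}}^2+C\delta^2\varepsilon^3\langle\varepsilon t\rangle^{-2}.$$
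It remains to bound $[\operatorname{div}J,\ \varepsilon G-\varepsilon Q-I]$ in $\dot H^{-\theta}$ by the expression in braces.

Put $J_*=J-nv$, $\mathsf U=\sum_{j\le3}|\nabla^jU|$ and $\mathsf V=\sum_{j\le2}|\nabla^jV|$. Pointwise,
$$|J_*|+|\nabla J_*|+|\nabla(nv)|+|I|+|G|+\varepsilon|Q|\lesssim\mathsf U(\mathsf V+\varepsilon\mathsf U)+|V|\big(|\nabla V|+|\nabla^2V|\big).$$
We estimate the right-hand side in $L^r\subset\dot H^{-\theta}$, where $1/r=1/2+\theta/3$. Hölder's inequality, (1.13) and $\|V\|_{3/\theta}\lesssim\|\nabla V\|_{H^1}$ give the required bound. Since $|\xi|^{1-s}\le1+|\xi|$, this also controls $\Lambda^{-s}\operatorname{div}J_*$.

The only term left is $\Lambda^{-s}\operatorname{div}(nv)$. By (B.4),
$$\|nv\|_{\dot H^{1-s-\theta}}\lesssim\|n\|_{\dot H^{3/2-s-\theta}}\|v\|_{\dot H^1}=\|\Lambda^{-s}n\|_{\dot H^{3/2-\theta}}\|v\|_{\dot H^1}\lesssim\mathcal D.\qquad\square$$

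The same proof applies after projecting $V$ to $\{|\xi|>\eta\}$, with constants independent of $\eta$. Letting $\eta\to0$ shows that $\|V\|_{\dot H^{-\theta}}$ is bounded on $[0,T]$ if it is finite initially.

**Proposition 3.2.** *Assume (3.4). There are a functional $\mathcal F\simeq\|V\|_{H^k}^2$ and a constant $c>0$ such that*

$$\frac d{dt}\mathcal F+c\varepsilon\mathcal D\lesssim\langle t\rangle^{-\beta}\mathcal F+\delta^2\varepsilon^2\langle\varepsilon t\rangle^{-1}\big(\langle t\rangle^{-\beta}+\varepsilon\langle\varepsilon t\rangle^{-1}\big).\tag{3.6}$$

*Proof.* Let $\mathcal R$ be the right-hand side of (3.6) with $\|V\|_{H^k}^2$ in place of $\mathcal F$, and put
$$\mathcal R':=\mathcal R+\sqrt\delta\,\varepsilon\mathcal D+\delta\varepsilon^2\langle\varepsilon t\rangle^{-1}\sqrt{\mathcal D}.$$
By (3.2), $\varepsilon\|Q\|_{H^k}\|V\|_{H^k}\lesssim\mathcal R$. Proposition 3.1 with $\theta=0$, together with (3.4), gives

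$$\frac d{dt}\|V\|_2^2+\varepsilon\|\nabla v\|_2^2\lesssim\mathcal R'.\tag{3.7}$$

Next apply Proposition 2.3 with $m=k$. Here $\|\partial_t\rho\|_\infty+\|V\|_{W^{1,\infty}}\lesssim\delta\langle t\rangle^{-\beta}+\sqrt\delta\,\varepsilon$, so its error terms are $O(\mathcal R')$. For $|\alpha|=k$, one integration by parts gives
$$\int\rho\,\partial^\alpha v\cdot\mathcal L\partial^\alpha v\le-\frac12\|\nabla\partial^\alpha v\|_2^2+C\sqrt\delta\,\mathcal D,\qquad\Big|\int\rho\,\partial^\alpha v\cdot\partial^\alpha\psi\Big|\lesssim\sqrt{\mathcal D}\,\|\psi\|_{H^{k-1}}.$$
Take $\psi=G$ and $\psi=\nabla\Delta\varrho$, and use (3.2) and (3.5). We obtain

$$\frac d{dt}E_k+\varepsilon\sum_{|\alpha|=k}\|\nabla\partial^\alpha v\|_2^2\lesssim\mathcal R'.\tag{3.8}$$

To recover the dissipation of the density, let $\mathcal X:=(v,\nabla n)_{H^{k-1}}$. By (2.9),
$$\frac d{dt}\mathcal X+\|\nabla(n,\Lambda^{-s}n)\|_{H^{k-1}}^2=(g-I,\nabla n)_{H^{k-1}}+\big(\operatorname{div}v,\operatorname{div}(v+J)\big)_{H^{k-1}}.$$
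Using (3.2), (3.3) and (3.5), we deduce

$$\varepsilon\frac d{dt}\mathcal X+\frac\varepsilon2\|\nabla(n,\Lambda^{-s}n)\|_{H^{k-1}}^2\lesssim\varepsilon\|\nabla v\|_{H^k}^2+\mathcal R'.\tag{3.9}$$

Set $\mathcal F:=\|V\|_2^2+E_k+\kappa\varepsilon\mathcal X$ with a small fixed $\kappa>0$. Then $\mathcal F\simeq\|V\|_{H^k}^2$. By (3.7)–(3.9), $\frac d{dt}\mathcal F+2c\varepsilon\mathcal D\lesssim\mathcal R'$ for some $c>0$. The last two terms of $\mathcal R'$ are absorbed by the smallness of $\delta$ and by Young's inequality. $\square$

*Proof of Theorem 1.4.* **Step 1: global existence.** Gronwall's inequality applied to (3.6) gives

$$\|V(t)\|_{H^k}^2+\varepsilon\int_0^t\mathcal D\,d\tau\lesssim\delta^2\varepsilon^2.\tag{3.10}$$

For small $\delta$ this improves (3.4). By continuity and Lemma B.1, the solution is global and unique, and (3.10) holds for all $t$. Moreover,
$$\|u_*-w\|_{H^k}\lesssim\delta\varepsilon\langle\varepsilon t\rangle^{-1}\le\delta\min\{\varepsilon,\langle t\rangle^{-1}\}.$$
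This proves the first assertion and reduces the second to the decay of $V$.

**Step 2: decay.** Assume (1.8), fix $T<\infty$, and consider the finite quantities
$$M_1:=\sup_{t\le T}\|V(t)\|_{\dot H^{-\vartheta}},\qquad M_2:=\sup_{t\le T}\langle t\rangle^{\vartheta/2}\|V(t)\|_{H^k}.$$
For any $\Gamma\ge1$, splitting the frequencies at $|\xi|=\Gamma^{-1/2}$ gives $\mathcal F\le C_1(\Gamma^{-\vartheta}M_1^2+\Gamma\mathcal D)$. Choose $\Gamma=1+c\varepsilon t/C_1$, with $c$ from (3.6). Then
$$\frac d{dt}(\Gamma\mathcal F)\lesssim\langle t\rangle^{-\beta}\Gamma\mathcal F+\varepsilon M_1^2\langle\varepsilon t\rangle^{-\vartheta}+\varepsilon^2\big(\langle t\rangle^{-\beta}+\varepsilon\langle\varepsilon t\rangle^{-1}\big).$$
Gronwall's inequality yields $\mathcal F\lesssim(\varepsilon+M_1)^2\langle\varepsilon t\rangle^{-\vartheta}$. Since $\langle\varepsilon t\rangle\ge\varepsilon\langle t\rangle$ and $\vartheta\le1/2$,

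$$M_2\lesssim\varepsilon^{-1/4}(\varepsilon+M_1).\tag{3.11}$$

To bound $M_1$, we first note that
$$\|U\|_{W^{3,3/\vartheta}}\lesssim\langle t\rangle^{-1+\vartheta/4}.$$
If $3/\vartheta\ge p$, this follows from (1.12). Otherwise, interpolation between (1.11) and (1.12) gives a decay exponent of at least $\frac43(1-\frac{2\vartheta}3)\ge1-\frac\vartheta4$. Also, by (3.10),
$$\|V\|_{H^k}\lesssim\varepsilon^{1/4}M_2^{3/4}\langle t\rangle^{-3\vartheta/8},\qquad\varepsilon\langle\varepsilon t\rangle^{-1/2}\le\varepsilon^{1/2}\langle t\rangle^{-1/2},\qquad\int_0^\infty\mathcal D\,dt\lesssim\varepsilon.$$
The functions $\langle t\rangle^{-1-\vartheta/8}$ and $\langle t\rangle^{-3/2+\vartheta/4}$ are integrable. Integrating Proposition 3.1 with $\theta=\vartheta$ therefore gives
$$M_1^2\lesssim\varepsilon^2+M_1\big(\varepsilon^{1/2}+\varepsilon^{1/4}M_2^{3/4}\big).$$
Thus $M_1\lesssim\varepsilon^{1/2}+\varepsilon^{1/4}M_2^{3/4}$, and (3.11) becomes $M_2\lesssim1+M_2^{3/4}$. Hence $M_2\lesssim1$, uniformly in $T$ and $\varepsilon$. $\square$

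## 4. Inviscid Limit to the Compressible Euler-Riesz System

Keep the data $(\rho_0,\mathcal P^\perp u_0)$ fixed. For $\eta\in(0,1]$, let $U^\eta$ be the solution from Theorem 1.3 with diffusion coefficient $\eta$.

**Proposition 4.1.** *For $\eta,\eta'\in(0,1]$ and $t\ge0$,*
$$\|U^\eta(t)-U^{\eta'}(t)\|_{H^k}\lesssim(\eta+\eta')\,t.$$

*Proof.* Use the notation of (2.9) for these two solutions, so that $V=U^\eta-U^{\eta'}$. By (1.10) and (1.11), $\|[f,g]\|_{H^k}\lesssim\eta+\eta'$. By (1.12),
$$A+\|\partial_t\rho\|_\infty+\|V\|_{W^{1,\infty}}\lesssim\delta\langle t\rangle^{-\beta},\qquad\|J\|_{H^1}+\|I\|_2\lesssim\langle t\rangle^{-\beta}\|V\|_{H^1}.$$
Let $\mathcal G:=\|V\|_2^2+E_k\simeq\|V\|_{H^k}^2$. Then (2.10) with $\theta=0$ and Proposition 2.3 give
$$\frac d{dt}\mathcal G\lesssim\langle t\rangle^{-\beta}\mathcal G+(\eta+\eta')\sqrt{\mathcal G},\qquad\mathcal G(0)=0.$$
Gronwall's inequality concludes the proof. $\square$

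*Proof of Theorem 1.1(iii).* By Proposition 4.1 and (1.11), $U^\eta$ converges in $C([0,T];H^{N-1})$ as $\eta\to0$, for every $T$. The limit $\widetilde U=[\widetilde\rho-1,\widetilde u]$ solves $\mathcal E(\widetilde\rho,\widetilde u)=0$ and inherits (1.11) and (1.12). It is unique by Lemma B.1.

We have $\|U^\varepsilon-\widetilde U\|_{H^k}\lesssim\varepsilon t$ and $H^k\subset W^{k-\sigma,p}$. Together with (1.12), this gives
$$\|U^\varepsilon(t)-\widetilde U(t)\|_{W^{k-\sigma,p}}\lesssim\min\{\varepsilon t,\langle t\rangle^{-\beta}\}\le\varepsilon^{\frac\beta{1+\beta}}.$$
By Theorem 1.4, $[\rho^\varepsilon-1,u^\varepsilon]-U^\varepsilon$ is $O(\varepsilon)$ in $H^k$, uniformly in time. This completes the proof of Theorem 1.1. $\square$

## Appendix A. Properties of phase functions

Recall that $q$ is decreasing, that $\omega(r)\simeq r^{1-s}$ for $r\le1$, and that $\omega(r)\simeq r$ for $r\ge1$.

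**Lemma A.1.**

*(a) We have $(1-s)q\le\omega'\le q$, and $|\omega^{(j)}(r)|\lesssim_j\omega(r)r^{-j}$.*

*(b) If $s\le1/2$, then $|\omega''(r)|\gtrsim r^{-1}\langle r\rangle^{-2}$. If $s>1/2$, then $\omega''$ has exactly one zero. This zero is simple, and the same bound holds outside any fixed neighborhood of it.*

*(c) If $0<r_1\le r_2\le r_3\le r_1+r_2$, then for every choice of signs*
$$|\pm\omega(r_1)\pm\omega(r_2)\pm\omega(r_3)|\gtrsim\omega(r_1)\langle r_1\rangle^{-2}.$$

*Proof.* Parts (a) and (b) follow by differentiation, from
$$\frac{\omega'(r)}{q(r)}=\frac{1-s+r^{2s}}{1+r^{2s}},\qquad\omega''(r)=\frac{s\big((2s-1)r^{2s}-(1-s)\big)}{r^{1+s}(1+r^{2s})^{3/2}}.$$
In (c), since $\omega$ is increasing, every combination other than $\pm(\omega(r_1)+\omega(r_2)-\omega(r_3))$ has modulus at least $\omega(r_1)$. For the remaining one, the monotonicity of $\omega$ and $q$ gives
$$\begin{aligned}\omega(r_1)+\omega(r_2)-\omega(r_3)&\ge r_1q(r_1)+r_2q(r_2)-(r_1+r_2)q(r_1+r_2)\\&\ge r_1\big(q(r_1)-q(2r_1)\big)=\frac{(1-4^{-s})r_1^{1-2s}}{q(r_1)+q(2r_1)}\gtrsim\frac{\omega(r_1)}{1+r_1^{2s}}.\qquad\square\end{aligned}$$

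Consider a nonempty block
$$\Omega=\{\xi_0+\xi_1+\xi_2=0:\ \lambda_j/4\le|\xi_j|\le4\lambda_j\text{ for }j=0,1,2\}.$$
Let $(a,b,c)$ be a permutation of $(0,1,2)$ with $\underline\lambda=\lambda_a\le\lambda_b\le\lambda_c=\overline\lambda$. Then $\lambda_b\ge\overline\lambda/32$. Introduce coordinates $(y,z)$ by
$$\xi_a=\underline\lambda y,\qquad\xi_c=\overline\lambda z,\qquad\xi_b=-\underline\lambda y-\overline\lambda z.$$
Each $\xi_j/\lambda_j$ is a linear function of $(y,z)$ with bounded coefficients.

**Lemma A.2.** *On $\Omega$, uniformly for $0\le\varepsilon\le1$, the phase in (2.11) satisfies*
$$|\Psi_\iota|\gtrsim\omega(\underline\lambda)\langle\underline\lambda\rangle^{-2},\qquad|\partial_{y,z}^\alpha\Psi_\iota|\lesssim_\alpha\langle\underline\lambda\rangle^2\langle\overline\lambda\rangle\,|\Psi_\iota|.$$

*Proof.* Let $\Phi=\operatorname{Im}\Psi_\iota$. Lemma A.1(c) gives $|\Phi|\gtrsim\omega(\underline\lambda)\langle\underline\lambda\rangle^{-2}$, which proves the first bound. By Lemma A.1(a), $|\partial^\alpha_{y,z}\omega(\xi_j)|\lesssim\omega(\lambda_j)$.

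We claim that $|\partial^\alpha_{y,z}\Phi|\lesssim\langle\underline\lambda\rangle^2|\Phi|$. This is clear if $\underline\lambda\ge2^{-10}\overline\lambda$. Otherwise $|\xi_a|\le\frac12\min\{|\xi_b|,|\xi_c|\}$, and there are two cases. If $\omega(\xi_b)$ and $\omega(\xi_c)$ have the same sign in $\Phi$, then $|\Phi|\gtrsim\omega(\overline\lambda)$ and the claim follows. If they have opposite signs, write
$$\omega(\xi_b)-\omega(\xi_c)=\int_0^1\xi_a\cdot\nabla\omega(\xi_c+\tau\xi_a)\,d\tau.$$
All $(y,z)$-derivatives of this expression are $O(\underline\lambda\,q(\overline\lambda))$, and $\underline\lambda\,q(\overline\lambda)\le\omega(\underline\lambda)$. The claim follows again.

The derivatives of $\operatorname{Re}\Psi_\iota=2\varepsilon\,\xi_1\cdot\xi_2$ are $O(\varepsilon\lambda_1\lambda_2)$. If $\lambda_1\lambda_2\le2^{10}\underline\lambda\,\overline\lambda$, then
$$\varepsilon\lambda_1\lambda_2\lesssim\omega(\underline\lambda)\,\overline\lambda\lesssim\langle\underline\lambda\rangle^2\langle\overline\lambda\rangle|\Phi|.$$
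Otherwise $a=0$ and $|\xi_0|\le|\xi_1|/2$. Then $-\xi_1\cdot\xi_2=|\xi_1|^2+\xi_0\cdot\xi_1\gtrsim\lambda_1\lambda_2$, so $\varepsilon\lambda_1\lambda_2\lesssim|\operatorname{Re}\Psi_\iota|$. $\square$

## Appendix B. Some useful inequalities

*Van der Corput's lemma* [15, Chapter VIII]. If $\Theta$ is real and smooth on an interval, and $|\Theta^{(j)}|\ge\tau$ there for some $j\ge2$, then
$$\Big|\int e^{\mathrm i\Theta}\psi\Big|\le C_j\tau^{-1/j}\big(\|\psi\|_\infty+\|\psi'\|_1\big).$$

*Moser's inequality* [17, Chapter 13]. For $f=(f_1,\dots,f_j)$ and $l=\sum|\alpha_i|$,
$$\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_j}f_j\|_2\lesssim\|f\|_\infty^{j-1}\|\nabla^lf\|_2.\tag{B.1}$$
With the chain rule, this gives the usual bounds for smooth functions of $f$. Since $\|f\|_\infty\lesssim\|\nabla f\|_{H^1}$, it also gives
$$\|fg\|_{H^j}\lesssim\|\nabla f\|_{H^j}\|g\|_{H^j},\qquad j\ge2.\tag{B.2}$$

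*Sobolev embeddings and products* [1, Chapters 1–2]. In $\mathbb R^3$,
$$\dot H^a\subset L^r,\quad L^{r'}\subset\dot H^{-a},\qquad a=\tfrac32-\tfrac3r,\quad2\le r<\infty,\tag{B.3}$$
$$\|fg\|_{\dot H^{a+b-3/2}}\lesssim\|f\|_{\dot H^a}\|g\|_{\dot H^b},\qquad0<a,b<\tfrac32.\tag{B.4}$$

*A time integral.* For $0\le b\le\beta$ and $0<\varepsilon\le1$,
$$\int_0^t\langle\varepsilon(t-\tau)\rangle^{-b}\langle\tau\rangle^{-\beta}\,d\tau\lesssim\langle\varepsilon t\rangle^{-b}.\tag{B.5}$$
Indeed, $\langle\varepsilon t\rangle/\langle\varepsilon(t-\tau)\rangle\le\langle t\rangle/\langle t-\tau\rangle$ reduces this to $\varepsilon=1$. In that case, split the integral at $t/2$ and use $\beta>1$.

**Lemma B.1.** *Let $[\rho_0-1,u_0]\in H^k$ and $\inf\rho_0>0$.*

*(a) For $\varepsilon>0$, (1.1)–(1.4) has a solution with $[\rho-1,u]\in C([0,T];H^k)$ and $\nabla u\in L^2(0,T;H^k)$. The time $T>0$ depends only on $\varepsilon$, $\inf\rho_0$ and the norm of the data.*

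*(b) For $\varepsilon\ge0$, there is at most one solution with $[\rho-1,u]\in C([0,T];H^3)$.*

*Proof.* (a) This is the classical local theory of [10]. One iterates between the transport equation for $\rho$ and the linear parabolic equation for $u$, with bounds in $H^k$ and contraction in $H^{k-1}$. The Riesz force enters this scheme as a source of the same order as the pressure, because
$$\|\nabla\Lambda^{-2s}n\|_{H^{j-1}}\lesssim\|n\|_{H^j}+\|\Lambda^{-s}n\|_2.$$
The extra norm is propagated by the continuity equation: if $\partial_tn=-\operatorname{div}J$, then $\|\partial_t\Lambda^{-s}n\|_2\lesssim\|J\|_{H^1}$.

(b) Let $(\rho,u)$ and $(\rho_1,u_1)$ be two solutions. Their velocities are Lipschitz, so their densities are bounded below. The difference $(n,v)$ solves the system of Lemma 2.2 with $b=u_1$, $f=0$ and
$$g=\varepsilon\rho^{-1}\mathcal Lv+O\big(|n|+|v|+\varepsilon|n||\nabla^2u_1|\big).$$
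Therefore
$$\begin{aligned}\int\rho v\cdot g&\le-\varepsilon\|\nabla v\|_2^2+C\varepsilon\|n\|_2\|\nabla^2u_1\|_3\|v\|_6+C\|(n,v)\|_2^2\\&\le C\|(n,v)\|_2^2.\end{aligned}$$
Lemma 2.2 and Gronwall's inequality give $(n,v)=0$. $\square$

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] D. Bresch, B. Desjardins, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to compressible Navier-Stokes systems with degenerate viscosities, arXiv:1411.5488.

[3] Y.-P. Choi, J. Jung, Y. Lee, Global smooth solutions to the irrotational Euler-Riesz system in three dimensions, arXiv:2412.20705.

[4] C. Foias, J.-C. Saut, Linearization and normal form of the Navier-Stokes equations with potential forces, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 4 (1987).

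[5] Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system in $\mathbb R^{3+1}$, *Comm. Math. Phys.* 195 (1998).

[6] Y. Guo, B. Pausader, Global smooth ion dynamics in the Euler-Poisson system, *Comm. Math. Phys.* 303 (2011).

[7] Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012).

[8] D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow, *Indiana Univ. Math. J.* 44 (1995).

[9] H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\mathbb R^3$, *Arch. Ration. Mech. Anal.* 196 (2010).

[10] A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).

[11] F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, arXiv:1911.08978.

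[12] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, *Arch. Ration. Mech. Anal.* 88 (1985).

[13] S. Serfaty, Mean field limit for Coulomb-type flows, *Duke Math. J.* 169 (2020).

[14] J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, *Comm. Pure Appl. Math.* 38 (1985).

[15] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[16] A. Świerczewska-Gwiazda, Y. Xu, J. Zhang, $L^2-L^\infty$ decay estimates and inviscid limits for global smooth solutions to the compressible Navier-Stokes-Riesz system, arXiv:2607.05562.

[17] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996.

[18] Y. Wang, Decay of the Navier-Stokes-Poisson equations, *J. Differential Equations* 253 (2012).
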